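\documentclass[reqno]{amsart}
\usepackage[left=3cm, right=3cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\title{A short proof of dimension shifts in sign Fourier uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{42B10}
\keywords{Fourier transform, sign uncertainty, harmonic polynomials, spherical averages, sharp constants.}

\begin{document}

\begin{abstract}
We give a short proof of the dimension shift theorem of Carneiro and Quesada-Herrera, which produces the sharp constants in their weighted sign uncertainty principle. One spherical average replaces their symmetrizations and their variable-by-variable lifting. The argument gives equality for every homogeneous harmonic polynomial, rather than only for products of distinct coordinates, and so yields new sharp constants. We also prove their general sign uncertainty theorem, obtaining extremizers by a direct compactness argument under fewer hypotheses.
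\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Our normalization for the Fourier transform on $\R^d$ is
\[
\widehat f(\xi)=\int_{\R^d}f(x)\,e^{-2\pi i x\cdot\xi}\dd x .
\]
A real function $g$ is \emph{eventually non-negative} (resp.\ \emph{eventually zero}) if $g\ge 0$ (resp.\ $g=0$) at every point outside some ball. In the first case we put
\[
r(g):=\inf\{r>0 : g(x)\ge 0 \text{ whenever } |x|\ge r\}.
\]
Given $s\in\{+1,-1\}$, let $\A_s(d)$ be the infimum of $r(f)$ over the non-zero, continuous, integrable and eventually non-negative functions $f$ with $\widehat f=sf$ and $\int f\le 0$. The sign uncertainty principle states that $\A_s(d)>0$. It is due to Bourgain, Clozel and Kahane \cite{BCK} for $s=+1$, and to Cohn and Gon\c{c}alves \cite{CG} for $s=-1$; see \cite{GOR, GOS} for further developments. Modular forms give three exact values.

\begin{theoremA}[\cite{CG}, building on \cite{CE, CKMRV, Vi}]
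We have $\A_{-1}(8)=\A_{+1}(12)=\sqrt2$ and $\A_{-1}(24)=2$.
\end{theoremA}

\subsection{The weighted problem}
Carneiro and Quesada-Herrera \cite{CQ} replaced the sign of $f$ by the sign of $Pf$. By a \emph{weight} we mean a measurable function $P:\R^d\to\R$, defined at every point and not identically zero away from the origin, such that:
\begin{itemize}
\item[(P1)] $P$ is locally integrable.
\item[(P2)] $P(-x)=(-1)^{\fr}P(x)$ for all $x$, where $\fr\in\{0,1\}$ is the \emph{parity} of $P$.
\end{itemize}
For a weight $P$ set
\[
\cA^*_s(P;d):=\left\{
\begin{array}{l}
f\in L^1(\R^d)\setminus\{\mathbf 0\}\ \text{real and continuous, with } \widehat f=s\,i^{\fr}f;\\[2pt]
Pf\in L^1(\R^d)\ \text{and}\ \int_{\R^d}Pf\le 0;\\[2pt]
Pf \text{ eventually non-negative}
\end{array}\right\}
\]
and
\[
\A^*_s(P;d):=\inf\{r(Pf): f\in\cA^*_s(P;d)\}.
\]
An \emph{extremizer} is a function attaining this infimum. Note that $\A^*_s(\mathbf 1;d)=\A_s(d)$. The following optional conditions keep their labels from \cite{CQ}.
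\begin{itemize}
\item[(P3)] No non-zero continuous Fourier eigenfunction $f\in L^1(\R^d)$ has $Pf$ eventually zero.
\item[(P4)] $P$ is homogeneous of some degree $\gamma>-d$.
\item[(P5)] For some $\lambda>0$, the set $A_\lambda:=\{x:|P(x)|\le\lambda\}$ has finite measure.
\item[(P6)] For some $\lambda>0$, the set $A_\lambda$ is bounded.
\item[(P7)] $P\in L^\infty_{\rm loc}(\R^d)$.
\item[(P9)] If $x\ne0$ and $P(x)\neq0$, the set $\{y:P(y)P(x)>0\}$ has positive lower density at $x$.
\end{itemize}

\subsection{Dimension shifts}
The sharp constants of \cite{CQ} come from a comparison between dimensions $d$ and $d+2\ell$. Our main purpose is to give a simple proof of this comparison, in a stronger form.

\begin{theorem}[Dimension shifts]\label{shift}
Let $\ell\ge0$ be an integer and let $\fr\in\{0,1\}$ be its parity. Put $D=d+2\ell$ and $s'=s(-1)^{(\ell+\fr)/2}$. Let $P(y)=P_0(|y|)$ be a radial weight on $\R^D$ satisfying {\rm (P3)}. Consider a weight on $\R^d$ of the form
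\[
\widetilde P(x)=H(x)\,P_0(|x|)\,Q(x),
\]
with $H$ a non-zero real homogeneous harmonic polynomial of degree $\ell$, and $Q\ge0$ even and homogeneous of degree $0$.
\begin{itemize}
\item[(i)] If $\cA^*_s(P;D)$ is non-empty, so is $\cA^*_{s'}(\widetilde P;d)$, and
\[
\A^*_s(P;D)\ge\A^*_{s'}(\widetilde P;d).
\]
\item[(ii)] Suppose also that $P$ satisfies {\rm (P6)} and that $Q=\mathbf 1$. If either class is non-empty, then both are, and
\begin{equation}\label{equality}
\A^*_s(P;D)=\A^*_{s'}(\widetilde P;d).
\end{equation}
If one side has an extremizer, so does the other. The infimum on the right may be restricted to radial multiples of $H$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 4]{CQ}, where part (ii) is obtained when $\ell\le d$ and $H=x_1x_2\cdots x_\ell$ up to an orthogonal transformation. The proof there antisymmetrizes $f$ in $\ell$ variables, divides by their product, and replaces each of them by a vector in $\R^3$. It then applies Fubini's theorem and Bochner's relation $\ell$ times, and corrects the resulting function on an exceptional set.

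We instead integrate $f$ against $H$ over each sphere. Since $Hf$ has constant sign on large spheres, this preserves the sign condition. Since the operation is adjoint to multiplication by $H$, it also preserves the integral and eigenfunction conditions. The case $H=\mathbf 1$ of the same construction is the radial symmetrization needed for part (i).

The averaging operator is not new. Stoller \cite[Definition 2.1 and Proposition 2.1]{St} used it for Fourier interpolation and proved that it intertwines the Fourier transforms of Schwartz functions. What we add is its use in the sign problem, for functions that are merely continuous and integrable. Our passage from $\R^D$ down to $\R^d$ is that of \cite{CQ}. A different dimension shift, for functions of exponential type and radial measures, appears in \cite{CIR}.

Taking $P=\mathbf 1$ in \eqref{equality} and applying Theorem A gives the following.

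\begin{corollary}[Sharp constants]\label{sharp}
Let $(s,D,\rho)$ be one of $(-1,8,\sqrt2)$, $(+1,12,\sqrt2)$, $(-1,24,2)$. For $0\le\ell<D/2$, and every non-zero real homogeneous harmonic polynomial $H$ of degree $\ell$ on $\R^{D-2\ell}$, we have
\[
\A^*_{s'}(H;D-2\ell)=\rho,
\]
with $s'$ as in Theorem \ref{shift}.
\end{corollary}

\noindent{\sc Remark:} The products $x_1\cdots x_\ell$ in \cite[Corollary 5]{CQ} require $\ell\le D/3$. Corollary \ref{sharp} covers all harmonics of those degrees, as well as the new pairs $(d,\ell)=(2,3)$, $(2,5)$, $(6,9)$, $(4,10)$, $(2,11)$. For example, with $H_\ell=\operatorname{Re}(x_1+ix_2)^\ell$,
\[
\A^*_{-1}(H_3;2)=\A^*_{-1}(H_5;2)=\sqrt2\qquad\text{and}\qquad \A^*_{-1}(H_{11};2)=2 .
\]

\subsection{Sign uncertainty and extremizers}
The other central result of \cite{CQ} is the sign uncertainty principle for the following weights.

\begin{definition*}[Admissible weights]
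Let $1\le q\le\infty$ and $C>0$. A weight $P$ is admissible with exponent $q$ and constant $C$ if
\begin{equation}\label{adm}
\|f\|_q\le C\,\|Pf\|_1
\end{equation}
whenever $f,Pf\in L^1(\R^d)$ and $\widehat f=\pm i^{\fr}f$, and if, in addition, either $q>1$ and $P\in L^{q'}_{\rm loc}(\R^d)$, or $q=1$ and $\|P\|_{L^\infty(B_r)}\to0$ as $r\to0$.
\end{definition*}

\begin{theorem}[Sign uncertainty]\label{sign}
Let $P$ be a weight for which $\cA^*_s(P;d)$ is non-empty.
\begin{itemize}
\item[(i)] If $P$ is admissible with exponent $q$ and constant $C$, then
\[
\A^*_s(P;d)\ \ge\ C^*:=\inf\big\{r>0:\|P\|_{L^{q'}(B_r)}\ge (2C)^{-1}\big\}\ >\ 0 .
\]
If $P$ also satisfies {\rm (P7)} and {\rm (P4)} with $\gamma\ge0$, and $K:=\|P\|_{L^\infty(B_1)}$, then
\begin{equation}\label{explicit}
C^*\ge\left(\frac{d+\gamma q'}{\omega_{d-1}\,(2KC)^{q'}}\right)^{1/(d+\gamma q')}.
\end{equation}
For $q=1$ we have $\gamma>0$, and the right-hand side is read as $(2KC)^{-1/\gamma}$.
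\item[(ii)] If $P$ satisfies {\rm (P5)} and {\rm (P9)}, then $\A^*_s(P;d)$ has an extremizer.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 3]{CQ}. Part (i) follows the argument of \cite{BCK}, as in \cite{CQ}, and takes only a few lines. The simplification is in part (ii). Like \cite{CQ, CG, GOS}, we pass to a weak limit. Normalizing in $L^1$, rather than in $L^2$ as in \cite{CQ}, lets us do without Mazur's lemma, the Amrein--Berthier inequality and the admissibility estimate. It also removes hypothesis (P7).

\subsection{Notation}
We write $B_r=\{|x|<r\}$, $1/q+1/q'=1$, and $\chi_E$ for the characteristic function of $E$. Surface measure on $\Sp^{d-1}$ is $\sigma$ (counting measure if $d=1$), with total mass $\omega_{d-1}=2\pi^{d/2}/\Gamma(d/2)$. We use freely that an integrable Fourier eigenfunction satisfies $\|f\|_\infty\le\|f\|_1$, and hence lies in every $L^q$.

\section{Dimension shifts: proof of Theorem \ref{shift}}

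The weight $\widetilde P$ has parity $\fr$, and $s'i^{\fr}=s(-i)^\ell$. So the eigenvalue equations on $\R^D$ and on $\R^d$ are, respectively,
\[
\widehat F=sF\qquad\text{and}\qquad \widehat f=s(-i)^\ell f .
\]
Multiplying $H$ by a positive constant does not affect the problem, and we arrange that $\int_{\Sp^{d-1}}H^2\dd\sigma=\omega_{D-1}$.

\subsection{Two adjoint maps}
For a radial function $\Phi(y)=\Phi_0(|y|)$ on $\R^D$ and a continuous function $f$ on $\R^d$, define
\[
\Phi^\flat(x):=H(x)\,\Phi_0(|x|),\qquad
f^\sharp(y):=\frac{1}{\omega_{D-1}|y|^{\ell}}\int_{\Sp^{d-1}}H(\theta)\,f(|y|\theta)\dd\sigma(\theta),
\]
where $x\in\R^d$ and $y\in\R^D\setminus\{0\}$. The function $f^\sharp$ is radial and continuous away from the origin. For $|y|=t>0$ we have
\begin{equation}\label{pointwise}
\omega_{D-1}\,t^{D-1}\,\Phi(y)f^\sharp(y)=t^{d-1}\int_{\Sp^{d-1}}(\Phi^\flat f)(t\theta)\dd\sigma(\theta).
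\end{equation}
Integrating in $t$, we see that if $\Phi$ is measurable and $\Phi^\flat f\in L^1(\R^d)$, then $\Phi f^\sharp\in L^1(\R^D)$ and
\begin{equation}\label{adjoint}
\int_{\R^D}\Phi f^\sharp=\int_{\R^d}\Phi^\flat f .
\end{equation}

We need one classical identity \cite[Chapter III]{S}. To be self-contained we include its standard proof.

\begin{lemma}[Bochner's relation]\label{bochner}
If $\Phi\in L^2(\R^D)$ is radial, then $\|\Phi^\flat\|_2=\|\Phi\|_2$ and $\widehat{\Phi^\flat}=(-i)^\ell\big(\widehat\Phi\big)^\flat$.
\end{lemma}

\begin{proof}
Polar coordinates give the first assertion. By the mean value property of $H$,
\[
\int_{\R^d}H(x)\,e^{-\pi|x|^2+2\pi x\cdot z}\dd x=H(z)\,e^{\pi z\cdot z}
\]
for $z\in\R^d$, and hence for $z\in\C^d$ by analyticity. Taking $z=-i\xi$ and dilating, we find that $H(x)e^{-\pi a|x|^2}$ has Fourier transform $(-i)^\ell a^{-D/2}H(\xi)e^{-\pi|\xi|^2/a}$ for $a>0$. This is the second assertion for Gaussians. These span a dense subspace of the radial functions in $L^2(\R^D)$, by the Weierstrass theorem in the variable $e^{-\pi|y|^2}$. Both sides of the identity are continuous in $L^2$, so it holds in general.
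\end{proof}

\subsection{Lifting the dimension}
Observe that $\mathbf 1^\flat=H$ and $P^\flat(x)=H(x)P_0(|x|)$.

\begin{proposition}\label{lift}
Suppose that $P^\flat$ is a weight and $f\in\cA^*_{s'}(P^\flat;d)$. If $Hf\in L^1(\R^d)$ and $P^\flat f$ is not eventually zero, then $f^\sharp$ extends to a radial element of $\cA^*_s(P;D)$, and $r(Pf^\sharp)\le r(P^\flat f)$.
\end{proposition}

\begin{proof}
We use \eqref{adjoint} three times. With $\Phi=\mathbf 1$ it gives $f^\sharp\in L^1(\R^D)$. With $\Phi=P$ it gives $Pf^\sharp\in L^1(\R^D)$ and $\int Pf^\sharp=\int P^\flat f\le0$. With $\Phi$ a radial Schwartz function, together with Lemma \ref{bochner}, it gives
\[
\int\Phi\,\widehat{f^\sharp}=\int\widehat\Phi\,f^\sharp=\int\big(\widehat\Phi\big)^\flat f
=i^\ell\int\widehat{\Phi^\flat}\,f=i^\ell\int\Phi^\flat\,\widehat f=s\int\Phi^\flat f=s\int\Phi f^\sharp .
\]
The functions $\widehat{f^\sharp}$ and $sf^\sharp$ are radial and continuous away from the origin, so they agree there. Thus $s\widehat{f^\sharp}$ is a continuous extension of $f^\sharp$ to $\R^D$, and it is a real eigenfunction with eigenvalue $s$.

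Now take $\Phi=P$ and $t>r(P^\flat f)$ in \eqref{pointwise}. The integrand is non-negative, so $r(Pf^\sharp)\le r(P^\flat f)$. It is also continuous in $\theta$, and for some such $t$ it does not vanish identically. Hence $f^\sharp\neq\mathbf 0$.
\end{proof}

\subsection{Dropping the dimension: part (i)}
Let $F\in\cA^*_s(P;D)$. By (P3), Proposition \ref{lift} applies to $F$ with $(d,\ell,H)$ replaced by $(D,0,\mathbf 1)$. We may therefore assume that $F(y)=F_0(|y|)$ is radial, without increasing $r(PF)$.

The function $F^\flat$ is real and continuous. It is integrable, because $F$ is bounded and integrable and $d+\ell\le D$, so that $\int_0^\infty|F_0(t)|\,t^{d+\ell-1}\dd t<\infty$. By Lemma \ref{bochner} it is a non-zero eigenfunction with eigenvalue $s(-i)^\ell$. For $t>0$ and $\theta\in\Sp^{d-1}$,
\begin{equation}\label{product}
(\widetilde PF^\flat)(t\theta)=H(\theta)^2Q(\theta)\cdot t^{2\ell}P_0(t)F_0(t),
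\end{equation}
which shows that $r(\widetilde PF^\flat)\le r(PF)$.

If $P_0=0$ a.e., then $\widetilde PF^\flat=0$ a.e. Otherwise, local integrability of $\widetilde P$ forces $HQ\in L^1(\Sp^{d-1})$. Then \eqref{product} shows that $\widetilde PF^\flat$ is integrable, with
\[
\int_{\R^d}\widetilde PF^\flat=\frac1{\omega_{D-1}}\left(\int_{\Sp^{d-1}}H^2Q\dd\sigma\right)\int_{\R^D}PF\ \le\ 0 .
\]
In both cases $F^\flat\in\cA^*_{s'}(\widetilde P;d)$, and (i) follows.

\subsection{Equality: part (ii)}
Here $\widetilde P=P^\flat$. Let $f\in\cA^*_{s'}(P^\flat;d)$. By (P6), we have $|Hf|\le\lambda^{-1}|P^\flat f|$ outside a ball, so $Hf$ is integrable. If $P^\flat f$ were eventually zero, the same would hold for $Hf$, and then for $f$, since $\{H\ne0\}$ is dense. But the Fourier transform of a compactly supported function is real analytic, so a non-zero eigenfunction cannot have compact support.

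Proposition \ref{lift} therefore gives $f^\sharp\in\cA^*_s(P;D)$ with $r(Pf^\sharp)\le r(\widetilde Pf)$. Together with (i), this proves \eqref{equality}. Neither construction increases the radius, so each carries extremizers to extremizers, and $f$ can always be replaced by the radial multiple $(f^\sharp)^\flat$ of $H$. \qed

\section{Sign uncertainty: proof of Theorem \ref{sign}}

Both parts rest on the fact that, for $f\in\cA^*_s(P;d)$ and $r>r(Pf)$,
\begin{equation}\label{tail}
\int_{B_r^c}|Pf|=\int_{B_r^c}Pf\le-\int_{B_r}Pf .
\end{equation}

\subsection{Lower bound}
For such $f$ and $r$, estimates \eqref{adm} and \eqref{tail} and H\"older's inequality give
\[
\|f\|_q\le C\,\|Pf\|_1\le 2C\int_{B_r}|Pf|\le 2C\,\|P\|_{L^{q'}(B_r)}\,\|f\|_q .
\]
Since $0<\|f\|_q<\infty$, we get $r\ge C^*$. Admissibility implies that $\|P\|_{L^{q'}(B_r)}\to0$ as $r\to0$, so $C^*>0$.

In the homogeneous case $|P(x)|\le K|x|^\gamma$ a.e., and $K>0$ by \eqref{adm}. For $q>1$, the bound \eqref{explicit} follows from
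\[
\|P\|_{L^{q'}(B_r)}^{q'}\le K^{q'}\,\frac{\omega_{d-1}\,r^{d+\gamma q'}}{d+\gamma q'} .
\]
For $q=1$ we have $\|P\|_{L^\infty(B_r)}=Kr^\gamma$, which forces $\gamma>0$ and gives $C^*=(2KC)^{-1/\gamma}$.

\subsection{Existence of extremizers}
Let $a=\A^*_s(P;d)$. Choose $f_n\in\cA^*_s(P;d)$ with $r(Pf_n)\to a$ and $\|f_n\|_1=1$. Then $\|f_n\|_\infty\le1$. By weak-$*$ compactness, after passing to a subsequence there is a real $f\in L^\infty(\R^d)$ such that
\begin{equation}\label{weak}
\int f_n\varphi\to\int f\varphi\qquad\text{for all }\varphi\in L^1(\R^d).
\end{equation}

\subsubsection{The limit satisfies the constraints}
Taking $\varphi=\operatorname{sgn}(f)\chi_{B_r}$ shows that $\|f\|_1\le1$. Taking Schwartz functions $\varphi$ shows that $\widehat f=si^{\fr}f$ a.e., so we may choose $f$ continuous.

By (P1) we may also take $\varphi=P\chi_S$, with $S$ bounded and measurable. Sets $S\subset B_r^c$ with $r>a$ show that $Pf\ge0$ a.e.\ in $\{|x|>a\}$. The choice $S=B_r$ and \eqref{tail} show that $\int_{B_r}Pf\le0$ for every $r>a$. Letting $r\to\infty$, monotone convergence gives $Pf\in L^1(\R^d)$ and $\int Pf\le0$.

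Finally, if $P(x)f(x)<0$ at some point with $|x|>a$, then (P9) and the continuity of $f$ give $Pf<0$ on a subset of $\{|x|>a\}$ of positive measure, which we have excluded. Hence $r(Pf)\le a$.

\subsubsection{The limit is not zero}
Suppose that $f=\mathbf 0$. Fix $r>a$ and let $E=B_r\cup A_\lambda$, which has finite measure by (P5). By \eqref{tail}, for large $n$, and by \eqref{weak},
\[
\lambda\int_{E^c}|f_n|\le\int_{B_r^c}|Pf_n|\le-\int_{B_r}Pf_n\to0 .
\]
Using \eqref{weak} once more, for each $x\in\R^d$ we obtain
\[
|f_n(x)|=\big|\widehat{f_n}(x)\big|\le\left|\int_Ef_n(y)\,e^{-2\pi ix\cdot y}\dd y\right|+\int_{E^c}|f_n|\to0 .
\]
Since $|f_n|\le1$ and $E$ has finite measure, dominated convergence gives $\int_E|f_n|\to0$. Thus $\|f_n\|_1\to0$, contrary to the normalization. We conclude that $f\in\cA^*_s(P;d)$ and $r(Pf)=a$. \qed

\end{document}
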